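\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ka}{k^{\mathrm a}}
\newcommand{\Bz}{\mathcal B}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Tr}{Tr}

\title[Pentagons and degree-five exceptional maps]{Frobenius pentagons and an elementary proof of the classification of exceptional rational functions of degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Tang--Fan classification of
exceptional rational functions of degree five over an arbitrary finite field.
We recover all nine families, with their exact parameter conditions, and their
disjointness. The main tool is one polynomial identity, relating a quadratic
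polynomial to a symmetric bilinear one, which characterizes exceptionality in
the absence of total ramification. It can be solved by hand, in all
characteristics at once. Apart from basic algebra, the proof uses only Cohen's
factorization criterion. It needs no elliptic curves, no genus computation,
and no prior classification of exceptional polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\mathbb F_q$ have characteristic $p$ and algebraic closure $\ka$, and
put $K=\mathbb F_{q^2}$. A bar means that all coefficients are raised to the
$q$-th power. A function $f\in k(X)$ is \emph{exceptional} if it is bijective
on $\PP(\mathbb F_{q^n})$ for infinitely many $n$. Two functions are
\emph{equivalent} if they differ by left and right composition with elements of
$\operatorname{PGL}_2(k)$; this preserves exceptionality. A point of $\PP(\ka)$
is \emph{rational} if it lies in $\PP(k)$, and \emph{totally ramified} if it is
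the only point of its fibre. A \emph{branch point} is a value whose fibre has a
multiple point. For separable $f$, the \emph{geometric monodromy group} $G_f$
is the Galois group of the equation $f(Y)=T$ over $\ka(T)$.

The exceptional functions of degree three were found by Ferraguti--Micheli
\cite{FM}, and those of degree four by Hou \cite{Hou} and Ding--Zieve
\cite{DZ}. In degree five, Sze \cite{Sze} settled several cases, and Tang--Fan
\cite[Theorem~1.3]{TF} obtained the full list. Their proof determines the
possible monodromy and inertia groups and quotes the classification of
exceptional polynomials of prime degree \cite{FGS,Mu}. In the main case it
shows that the Galois closure has genus one, descends that curve to $k$, and
computes with isogenies on four kinds of Weierstrass model. We replace this
machinery by the following statement.

Let $L=(X-x_1)(X-x_4)\in K[X]$, where $x_1=x_4$ is allowed, and let
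$\Psi=\psi_2XY+\psi_1(X+Y)+\psi_0\in K[X,Y]$. Put
\[
\begin{gathered}
 M:=\psi_2X+\psi_1,\qquad \kappa:=\Psi(x_1,x_4)\in K,\qquad
 \Lambda:=L(X)L(Y),\\
 \Phi:=\Lambda-\Psi,\qquad
 f_{L,\Psi}:=X+\frac ML+\frac{\bar M}{\bar L}\in k(X).
\end{gathered}
\]
Call the pair $(L,\Psi)$ \emph{admissible} if $L$ is prime to both $\bar L$ and
$M$, and
\begin{equation}
\label{eq:key}
 \bar\kappa\Lambda+\kappa\bar\Lambda=\Psi\bar\Psi .
\end{equation}

\begin{thm}[Admissible pairs]
\label{thm:pairs}
\leavevmode
\begin{enumerate}
\item[(1)] If $(L,\Psi)$ is admissible, then $f=f_{L,\Psi}$ is separable and
exceptional of degree $5$, and the numerator of $f(X)-f(Y)$ is
$(X-Y)\Phi\bar\Phi$.
\item[(2)] Let $f$ be exceptional of degree $5$, with no totally ramified point
and with a simple pole at $\infty$. Then $f=\alpha f_{L,\Psi}+\beta$ for an
admissible pair and some $\alpha\in k^\times$, $\beta\in k$.
\end{enumerate}
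\end{thm}

Several of the ideas used here have earlier sources. Ding--Zieve
\cite[\S3]{DZ} treated degree three by arguing directly with the factors of
$f(X)-f(Y)$, and we follow that plan. In the coordinates $X+Y$ and $XY$, the
numerator of $(f(X)-f(Y))/(X-Y)$ defines one of Darboux's Poncelet curves, and
its splitting into conics is the classical geometry of Poncelet polygons; see
\cite{Da} and \cite[\S2.2]{Dr}, and \cite{PS} for recent work on such
splittings. White \cite{Wh} studied symmetric $(2,2)$ correspondences of period
five without elliptic functions. The shape of $f_{L,\Psi}$ comes from summing
over a fibre, as in V\'elu's formulas \cite{Ve} and the trace coordinate of
\cite[Theorem~3.1]{TF}. The parameters of Section~\ref{sec:pentagons} are
modelled on the coordinates of \cite[\S7]{TF}. The description of dihedral
exceptional maps by isogenies goes back to Fried \cite{Fr} and
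Guralnick--M\"uller--Saxl \cite{GMS}. Fan \cite{Fan1,Fan0} has since treated
Galois closures of genus one and zero in general degree, again by descent. None
of these results is assumed below. Our contribution is the reduction to
\eqref{eq:key} and the resulting proof of the following theorem.

\begin{thm}[Tang--Fan]
\label{main}
A function $f\in k(X)$ of degree $5$ is exceptional if and only if it is
equivalent to a member of one of the families below. Members of different
families are inequivalent.

\smallskip
\noindent\textbf{Inseparable, or $G_f\cong C_5$.}
\begin{enumerate}
\item[\textup{(A)}] $X^5$, where $q\not\equiv1\pmod5$.
\item[\textup{(B)}] $R_{5,\delta}:=\nu_\delta^{-1}\circ X^5\circ\nu_\delta$,
where $q\not\equiv0,-1\pmod5$, $\delta\in K\setminus k$, and
$\nu_\delta:=(X-\delta^q)/(X-\delta)$.
\item[\textup{(C)}] $X^5-aX$, where $p=5$ and
$a\in k^\times\setminus(k^\times)^4$.
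\end{enumerate}

\noindent\textbf{$G_f\cong D_5$, with a totally ramified point.}
\begin{enumerate}
\item[\textup{(D)}] $D_5(X,a):=X^5-5aX^3+5a^2X$, where $q\equiv\pm2\pmod5$ and
$a\in k^\times$.
\item[\textup{(E)}] $X(X^2-a)^2$, where $p=5$ and $a\in k^\times$ is a
nonsquare.
\end{enumerate}

\noindent\textbf{$G_f\cong D_5$, reflection inertia, some rational branch point.}
\begin{enumerate}
\item[\textup{(F)}] For odd $p$,
\[
 X+\frac{aX^3+(3d/r)X^2+(3ar-32r^2)X+d}{(X^2-r)^2},
\]
where $r,a,d\in k$, $r$ is a nonsquare, $a\ne52r$, and
$d^2=a^2r^3-16ar^4+128r^5$.
\item[\textup{(G)}] For $p=2$, $X+W/(X^2+X+t)^2$, where $t\in k$,
$\Tr_{k/\mathbb F_2}(t)=1$, and either $W=1$, or $t\ne1$ and $W=t^{-1}X^3+X$.
\end{enumerate}

\noindent\textbf{$G_f\cong D_5$, reflection inertia, no rational branch point.}
\begin{enumerate}
\item[\textup{(H)}] For $p=2$,
\[
 \mathcal H_{r,u}:=X+\frac{r(X^2+X+\eta)U}{U^2+rUV+r^3V^2},
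\]
where $r,u\in k$, $r\ne1$, $u\ne0$, $\eta:=r^5(r+1)/u^2$,
$\Tr_{k/\mathbb F_2}(r)=\Tr_{k/\mathbb F_2}(\eta)=1$, and
\[
 U:=uX^2+u(1+\eta)+r^3,\qquad V:=X^2+X+r+\eta.
\]
\item[\textup{(I)}] For odd $p$,
\[
 \mathcal I_{a,b,c,r,s}:=X+\frac{2sAC-r(AD+BC)+2BD}{B^2-rAB+sA^2},
\]
where $A:=X^2+r-a$, $B:=s-b-cX$, $C:=2(c+rX)$, $D:=c(X^2+a)+2(b+s)X$, and
$a,b,c,r,s\in k$ are subject to
\begin{enumerate}
\item[\textup{(I1)}] $-16a^3c^2+16a^2b^2+72abc^2-64b^3-27c^4\ne0$;
\item[\textup{(I2)}] $X^2+rX+s$ has no root in $k$;
\item[\textup{(I3)}] $-4as+2br-c^2-r^3+6rs=0$ and
$-ac^2+b^2-2bs+c^2r-r^2s+5s^2=0$;
\item[\textup{(I4)}] $X^4-2aX^2-4cX+a^2-4b$ does not vanish on $k$.
\end{enumerate}
\end{enumerate}
\end{thm}

The forms (F) and (G) are due to Sze, and (H) and (I) to Tang--Fan. The paper
\cite{TF} also treats dihedral maps of arbitrary odd degree and counts the
classes within each family. Those are separate theorems, which we neither use
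nor reprove.

Section~\ref{sec:factor} shows that each fibre of a separable exceptional map
of degree five is a possibly degenerate pentagon, and Section~\ref{sec:pairs}
proves Theorem~\ref{thm:pairs}. Families (A)--(E) come from a comparison of
coefficients. Solving \eqref{eq:key} with $x_1=x_4$ gives (F) and (G). Solving
it with $x_1\ne x_4$ gives the single formula \eqref{eq:closed}, from which (H)
and (I) follow by affine changes of variable.

\section{Factorization and ramification}
\label{sec:factor}

Let $f=P/Q\in k(X)$ be separable of degree $5$, in lowest terms. Its
\emph{Bezoutian} is the symmetric polynomial
\[
 \Bz_f(X,Y):=\frac{P(X)Q(Y)-P(Y)Q(X)}{X-Y}.
\]
We regard it as a form of bidegree $(4,4)$ on $\PP\times\PP$, and treat its
factors likewise. Thus roots lie in $\PP(\ka)$ and are counted with
multiplicity. For every $x\in\PP(\ka)$ the form $\Bz_f(x,Y)$ is nonzero, and
its roots together with $x$ make up the fibre through $x$. In particular, every
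nonconstant factor of $\Bz_f$ involves both variables. By separability, $\Bz_f$
is squarefree and prime to $X-Y$. The number of its irreducible factors over
$\ka$ is invariant under equivalence.

We use Cohen's criterion \cite[Theorems~4 and~5]{Co}, in the form given in
\cite[Lemma~2.4(2)]{DZ}: \emph{a separable $f$ is exceptional if and only if no
absolutely irreducible polynomial in $k[X,Y]$ divides $\Bz_f$.}

\begin{lem}[Fibres are pentagons]
\label{lem:fibre}
Suppose that $\Bz_f=\Phi\Phi'$, with $\Phi,\Phi'\in\ka[X,Y]$ symmetric of
bidegree $(2,2)$. Each fibre of $f$ can be listed, with multiplicities, as
$(x_j)_{j\in\mathbb Z/5}$ so that $\Phi(x_j,Y)$ has roots $x_{j\pm1}$ and
$\Phi'(x_j,Y)$ has roots $x_{j\pm2}$. After a shift of the indices, one of the
following holds:
\begin{enumerate}
\item[(1)] the $x_j$ are distinct;
\item[(2)] $x_1=x_4$ and $x_2=x_3$, while $x_0,x_1,x_2$ are distinct;
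\item[(3)] the $x_j$ are all equal.
\end{enumerate}
In particular, $x$ is totally ramified if and only if $\Phi(x,x)=\Phi'(x,x)=0$.
\end{lem}

\begin{proof}
Join two of the five roots $y,y'$ of $P(Y)-TQ(Y)$ when $\Phi(y,y')=0$. Each
root has exactly two neighbours, so this graph is a $5$-cycle
$(y_j)_{j\in\mathbb Z/5}$. The other five pairs are zeros of $\Phi'$. To list
the fibre over $\beta$, extend the place $T\mapsto\beta$ of $\ka(T)$ to the
splitting field and let $x_j$ be the value of $y_j$. Since $\Phi(x_j,Y)$ and
$\Phi'(x_j,Y)$ are nonzero, their roots are the values of the roots of
$\Phi(y_j,Y)$ and $\Phi'(y_j,Y)$.

Any two distinct indices can be written as $i\pm d$ with $d\in\{1,2\}$. Suppose
that $x_{i+d}=x_{i-d}$. Compare the roots at these two points of $\Phi$ if
$d=1$, and of $\Phi'$ if $d=2$. This gives
$\{x_i,x_{i+2d}\}=\{x_i,x_{i-2d}\}$ as multisets, so $x_{i+2d}=x_{i-2d}$. Thus
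each coincidence makes the whole list invariant under the corresponding
reflection of $\mathbb Z/5$. Two different reflections generate a transitive
group, which proves the trichotomy. Finally, $\Phi(x,x)=\Phi'(x,x)=0$ holds in
case (3), and it forces case (3) because it gives $x$ multiplicity at least
three.
\end{proof}

\begin{lem}
\label{lem:factor}
If $f$ is exceptional, then one of the following holds.
\begin{enumerate}
\item[(1)] $\Bz_f$ has four irreducible factors over $\ka$, $G_f\cong C_5$, and
$f$ has a totally ramified point.
\item[(2)] $\Bz_f=\Phi\bar\Phi$ with $\Phi\in K[X,Y]$ symmetric and absolutely
irreducible, and $G_f\cong D_5$.
\end{enumerate}
In both cases the hypothesis of Lemma~\ref{lem:fibre} holds.
\end{lem}

\begin{proof}
Frobenius permutes the irreducible factors, taken up to scalars. It preserves
their degrees in each variable, and by Cohen's criterion it fixes none of them.
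Hence there are four factors of bidegree $(1,1)$ or two of bidegree $(2,2)$.

In the first case the factors are the graphs of the nonidentity M\"obius
transformations $\omega$ with $f\circ\omega=f$. With the identity these form a
group of order $5$, so $G_f\cong C_5$. A fixed point of a generator is totally
ramified. If $F(X,Y)$ defines the graph of $\omega$, then $F(Y,X)$ defines that
of $\omega^{-1}$. Pairing the factors in this way gives two symmetric factors
of bidegree $(2,2)$.

In the second case $\Bz_f=\alpha\Phi\bar\Phi$ with $\Phi\in K[X,Y]$ and
$\alpha\in k^\times$. As $\alpha$ is a norm from $K$, we may take $\alpha=1$.
Any root of $P(Y)-TQ(Y)$ is quadratic over the field generated by any other, so
$G_f$ has even order. Some element of $G_f$ therefore swaps two roots $y,y'$.
Exchanging $\Phi$ and $\bar\Phi$ if necessary, we have $\Phi(y,y')=0$, and
hence $\Phi(y',y)=0$. Irreducibility gives $\Phi(Y,X)=\pm\Phi(X,Y)$, and $\Phi$
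is symmetric because $X-Y\nmid\Phi$. Now $G_f$ is transitive, has even order,
and preserves the $5$-cycle in the previous proof. Thus $G_f\cong D_5$.
\end{proof}

\section{Admissible pairs}
\label{sec:pairs}

For any $L$ and $\Psi$ as in the introduction, admissible or not, expansion
gives
\[
 M(Y)L(X)-M(X)L(Y)=(X-Y)(\Psi-\kappa).
\]
Therefore $f=f_{L,\Psi}$ satisfies
\begin{equation}
\label{eq:bezout}
\begin{aligned}
 \Lambda\bar\Lambda\,\frac{f(X)-f(Y)}{X-Y}
 &=\Lambda\bar\Lambda-(\Psi-\kappa)\bar\Lambda-(\bar\Psi-\bar\kappa)\Lambda\\
 &=\Phi\bar\Phi+\bigl(\bar\kappa\Lambda+\kappa\bar\Lambda-\Psi\bar\Psi\bigr).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pairs} (1)]
The function $f$ has exact denominator $L\bar L$ and a simple pole at $\infty$.
It is thus separable of degree $5$, and \eqref{eq:bezout} gives
$\Bz_f=\Phi\bar\Phi$. Since $X^2Y^2$ occurs in $\Phi$, the monomial $X^iY^j$
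occurs in any factor of $\Phi$ of bidegree $(i,j)$. The coefficient of $Y^j$ in
that factor is then a divisor of $L(X)$ of degree $i$. If the factor also
divides $\bar\Phi$, then $i=0$, because $L$ is prime to $\bar L$; symmetrically
$j=0$. So $\Phi$ and $\bar\Phi$ are coprime. An absolutely irreducible divisor
of $\Bz_f$ in $k[X,Y]$ would divide both, so $f$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs} (2)]
An inseparable map of degree $5$ is totally ramified everywhere, so $f$ is
separable. After an affine change of the target, $f-X$ vanishes at $\infty$,
and $P,Q$ are monic of degrees $5,4$. Write $\Bz_f=\Phi\bar\Phi$ as in
Lemma~\ref{lem:factor}(2). The coefficient of $Y^4$ in $\Bz_f$ is $Q(X)$. So
the coefficient of $X^2Y^2$ in $\Phi$ has norm $1$, and we may divide $\Phi$ by
it. The coefficient of $Y^2$ in $\Phi$ is now a monic quadratic $L(X)$ with
$L\bar L=Q$. The polynomial $\Psi:=L(X)L(Y)-\Phi$ is symmetric, of degree at
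most one in each variable.

List the fibre over $\infty$ as in Lemma~\ref{lem:fibre}, with the simple point
$x_0=\infty$. Then $L$ has roots $x_1,x_4$ and $\bar L$ has roots $x_2,x_3$,
and the trichotomy shows that $L$ is prime to $\bar L$. Compare the
coefficients of $Y^4$ in
\[
 P(Y)-f(X)Q(Y)
 =(Y-X)\Bigl(L(Y)-\frac{\Psi}{L(X)}\Bigr)
       \Bigl(\bar L(Y)-\frac{\bar\Psi}{\bar L(X)}\Bigr).
\]
This shows that $f-f_{L,\Psi}$ is constant, and evaluation at $\infty$ shows
that the constant is zero. As $Q$ is the exact denominator of $f$, the
polynomial $L$ is prime to $M$. Finally, \eqref{eq:bezout} gives
\eqref{eq:key}.
\end{proof}

\section{Maps with total ramification}

\begin{prop}
\label{prop:total}
Up to equivalence, the exceptional maps of degree $5$ with a totally ramified
point are exactly the members of \textup{(A)}--\textup{(E)}. These five
families are disjoint and have the stated monodromy.
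\end{prop}

\begin{proof}
If $f$ is inseparable, then $p=5$ and $f$ is equivalent to $X^5$, which is
bijective over every finite extension of $k$. Now let $f$ be separable and
exceptional, with a totally ramified point.

Suppose first that some such point is rational. Moving it and its image to
$\infty$, we may take $f=X^5+c_1X^4+c_2X^3+c_3X^2+c_4X$. With $\Sigma=X+Y$ and
$\Pi=XY$,
\[
 \Bz_f=\Sigma^4-3\Sigma^2\Pi+\Pi^2+c_1(\Sigma^3-2\Sigma\Pi)
       +c_2(\Sigma^2-\Pi)+c_3\Sigma+c_4.
\]
This has total degree $4$, so both symmetric factors from
Lemma~\ref{lem:factor} have total degree $2$. Scale them to
$\Sigma^2-w\Pi+\beta\Sigma+\gamma$ and $\Sigma^2-w'\Pi+\beta'\Sigma+\gamma'$.
Then
\[
\begin{aligned}
 w+w'&=3,& \beta+\beta'&=c_1,& \gamma+\gamma'+\beta\beta'&=c_2,&
 \beta\gamma'+\beta'\gamma&=c_3,\\
 ww'&=1,& w'\beta+w\beta'&=2c_1,& w'\gamma+w\gamma'&=c_2,&
 \gamma\gamma'&=c_4.
\end{aligned}
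\]
If $p\ne5$, translate to get $c_1=0$, and write $c_2=-5a$. As
$(w-w')^2=5\ne0$, we find $\beta=\beta'=0$, $\gamma=-a(w+1)$, and
$\gamma'=-a(w'+1)$. Thus $f=D_5(X,a)$, where $a=0$ gives $X^5$.

If $p=5$, then $w=w'=-1$, so $c_1=0$, $\beta'=-\beta$, $\beta^2=-2c_2$, and
$c_3=\beta(\gamma'-\gamma)$. If $c_2=0$, then $f=X^5-aX$ with $a\ne0$.
Otherwise translate to get $c_3=0$. Then $\gamma=\gamma'=-c_2/2=:a$, and
$f=X(X^2-a)^2$.

Suppose next that no totally ramified point is rational. Then there are at
least two, so $f$ is equivalent over $\ka$ to $X^5$. Hence $p\ne5$ and there
are exactly two. They are conjugate elements of $K\setminus k$, and so are
their images. After affine changes over $k$, these points are
$\delta,\delta^q$ and are fixed by $f$. Then
$\nu_\delta\circ f\circ\nu_\delta^{-1}$ is a multiple of $X^5$, so
$f=\omega\circ R_{5,\delta}$ with $\omega\in\operatorname{PGL}_2(K)$. Since
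$\bar\nu_\delta=1/\nu_\delta$, we have $R_{5,\delta}\in k(X)$, and therefore
$\bar\omega=\omega$.

It remains to decide when these five forms are exceptional. In the table,
$a\ne0$ and $\zeta$ runs over the primitive fifth roots of unity.
\[
\begin{array}{l|l|l}
 f&\text{factors of }\Bz_f&\text{defined over $k$ iff}\\ \hline
 X^5\quad(p\ne5)&X-\zeta Y&\zeta^q=\zeta\\
 R_{5,\delta}\quad(p\ne5)&\text{numerator of }\nu_\delta(X)-\zeta\nu_\delta(Y)
   &\zeta^q=\zeta^{-1}\\
 X^5-aX\quad(p=5)&X-Y-\alpha,\quad\alpha^4=a&\alpha\in k\\
 D_5(X,a)\quad(p\ne5)&(X-\zeta Y)(X-\zeta^{-1}Y)-a(w+1)&\zeta^q=\zeta^{\pm1}\\
 X(X^2-a)^2\quad(p=5)&(X-Y)^2\pm2\sqrt a\,(X+Y)+a&\sqrt a\in k
\end{array}
\]
Here $w=2+\zeta+\zeta^{-1}$, and $w+1\ne0$ because $(w+1)(w'+1)=5$. The last
two rows are thus nondegenerate conics, and all listed factors are absolutely
irreducible. Cohen's criterion now gives the conditions in (A)--(E). By
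Lemma~\ref{lem:factor}, the number of factors determines $G_f$. Separability,
$G_f$, and $p$ distinguish all pairs of families except (A) and (B), and of
those two only (A) has a rational totally ramified point.
\end{proof}

\section{Dihedral maps with a rational branch point}

Let $\theta\in K\setminus k$. Put $h=\bar\theta-\theta$, so that
$h^2\in k^\times$, and write
\[
 X_1=X-\theta,\qquad X_2=X-\bar\theta,\qquad \ell=(X-\theta)(Y-\theta).
\]

\begin{lem}
\label{lem:double}
The pair $(X_1^2,\Psi)$ is admissible if and only if
$\Psi=h^2(\ell+\mu\bar\ell)$ with $\mu\in K$ and $\mu\bar\mu=-1$. The
associated map is
\begin{equation}
\label{eq:double}
 f_{\theta,\mu}=X+\frac{W}{(X_1X_2)^2},\qquad
 W=h^2\bigl(X_1X_2(X_1+X_2)+\mu X_2^3+\bar\mu X_1^3\bigr).
\end{equation}
It has a totally ramified point if and only if $\mu+\bar\mu=11$.
\end{lem}

\begin{proof}
Here $\Lambda=\ell^2$. At $(\theta,\bar\theta)$, equation \eqref{eq:key} says
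that $\Psi(\theta,\bar\theta)$ has norm zero. The symmetric bilinear
polynomials vanishing there are spanned by $\ell$ and $\bar\ell$, so we need
only consider $\Psi=\alpha\ell+\beta\bar\ell$ with $\alpha,\beta\in K$. Then
$M=\alpha X_1+\beta X_2$, which is prime to $X_1$ exactly when $\beta\ne0$.
Also $\kappa=\beta h^2$, so \eqref{eq:key} reads
\[
 h^2(\bar\beta\ell^2+\beta\bar\ell^2)
 =\alpha\bar\beta\ell^2+(\alpha\bar\alpha+\beta\bar\beta)\ell\bar\ell
  +\bar\alpha\beta\bar\ell^2 .
\]
As $\ell/\bar\ell$ is nonconstant, this means $\alpha=h^2$ and
$\beta\bar\beta=-h^4$. This proves the first assertion and \eqref{eq:double}.

No pole is totally ramified. At $x=\theta+hz$ with $z\ne0,1$, we have
$\Phi(x,x)=h^4\bigl(z^4-z^2-\mu(z-1)^2\bigr)$. The same formula with $1-z$ and
$\bar\mu$ gives $\bar\Phi(x,x)$. By Lemma~\ref{lem:fibre}, $x$ is totally
ramified exactly when
\[
 \mu=\frac{z^2(z+1)}{z-1}\qquad\text{and}\qquad
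 \bar\mu=\frac{(z-1)^2(z-2)}z .
\]
The product of the right sides is $(z^2-z-1)^2-1$. Since $\mu\bar\mu=-1$, the
two equations amount to $z^2=z+1$ and $\mu=z^5$. The fifth powers of the roots
of $Z^2-Z-1$ are the roots of $Z^2-11Z-1$. So a solution exists exactly when
$\mu-\mu^{-1}=11$.
\end{proof}

\begin{prop}
\label{prop:rational}
Up to equivalence, the exceptional maps of degree $5$ with a rational branch
point and no totally ramified point are exactly the members of \textup{(F)} and
\textup{(G)}.
\end{prop}

\begin{proof}
The fibre over the rational branch point is of type (2) in
Lemma~\ref{lem:fibre}. Its unique simple point is rational, and we move this
point and its image to $\infty$. Theorem~\ref{thm:pairs} then applies, and $L$
must have a double root. By that theorem and Lemma~\ref{lem:double}, the maps
in question are, up to equivalence, exactly the $f_{\theta,\mu}$ with
$\mu\bar\mu=-1$ and $\mu+\bar\mu\ne11$. Conjugation by an affine map over $k$
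keeps $\mu$ and moves $\theta$ to any chosen element of $K\setminus k$.

For odd $p$, take $\theta^2=r$ with $r\in k$ a nonsquare, and write
$\mu=(m+n/\theta)/2$ with $m,n\in k$. Then
\[
 W=4r\bigl((m+2)X^3+3nX^2+(3m-2)rX+nr\bigr).
\]
This is the numerator in (F), with $a=4r(m+2)$ and $d=4r^2n$. The condition
$\mu\bar\mu=-1$ is $n^2=r(m^2+4)$, that is,
$d^2=r^3\bigl((a-8r)^2+64r^2\bigr)$. The condition $m\ne11$ is $a\ne52r$.

For $p=2$, take $\theta+\bar\theta=1$. Then $h=X_1+X_2=1$ and
$X_1X_2=X^2+X+t$, where $t=\theta\bar\theta$ ranges over the elements of $k$ of
absolute trace $1$. If $\mu=1$, then $W=1$ and $\mu+\bar\mu\ne11$. The other
elements of norm $1$ are the quotients $\mu=\theta/\bar\theta$ with
$\theta+\bar\theta=1$, as one sees by taking $\theta=\mu/(\mu+1)$. For this
choice of $\theta$,
\[
 W=X^2+X+t+t^{-1}\bigl(\theta^2X_2^3+\bar\theta^2X_1^3\bigr)=t^{-1}X^3+X,
\]
and $\mu+\bar\mu=t^{-1}$ differs from $11$ exactly when $t\ne1$.
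\end{proof}

\section{Frobenius pentagons}
\label{sec:pentagons}

We now solve \eqref{eq:key} when $L$ has distinct roots. A \emph{Frobenius
pentagon} is a quadruple $\bx=(x_1,x_2,x_3,x_4)$ of distinct elements of $\ka$
such that either $x_j^q=x_{2j}$ for all $j$, or $x_j^q=x_{3j}$ for all $j$.
Indices are taken modulo $5$, and the fifth vertex is $x_0=\infty$. We put
$L=(X-x_1)(X-x_4)\in K[X]$, so that $\bar L=(X-x_2)(X-x_3)$.

For any quadruple, the elements $\gamma:=(x_1-x_2)(x_4-x_3)$ and
$\gamma':=(x_1-x_3)(x_4-x_2)$ satisfy
\begin{equation}
\label{eq:gamma}
 \gamma-\gamma'=(x_1-x_4)(x_2-x_3),\qquad \gamma\gamma'=L(x_2)L(x_3).
\end{equation}
Four permutations of the indices exchange $\{1,4\}$ and $\{2,3\}$. Of these,
$j\mapsto2j$ and $j\mapsto3j$ swap $\gamma$ and $\gamma'$, while $(12)(34)$ and
$(13)(24)$ fix both.

To reach the forms (H) and (I), we put coordinates on the Frobenius pentagons.
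Call $(a,b,c,e;t)\in k^4\times(K\setminus k)$ a \emph{parameter system} if
there are $\lambda,\lambda',m,m'\in\ka$ with $\lambda+\lambda'=e$, $m+m'=c$,
and
\begin{equation}
\label{eq:tangent}
 T^3+aT^2+bT+(\lambda T+m)(\lambda'T+m')=(T-t)^2(T-\bar t).
\end{equation}
This imitates the duplication relation $x(2\xi)=x(\xi)^q$ of \cite{TF}.
Coefficient by coefficient, it says
\[
\begin{gathered}
 \lambda\lambda'=g_2:=-a-2t-\bar t,\qquad mm'=g_0:=-t^2\bar t,\\
 \lambda m'+\lambda'm=g_1:=t^2+2t\bar t-b.
\end{gathered}
\]
The first two equations, with $e$ and $c$, determine the unordered pairs
$\{\lambda,\lambda'\}$ and $\{m,m'\}$. The two possible values of
$\lambda m'+\lambda'm$ have sum $ce$ and product $c^2g_2+e^2g_0-4g_0g_2$.
Hence $(a,b,c,e;t)$ is a parameter system if and only if
\begin{equation}
\label{eq:closure}
 g_1^2-ceg_1+c^2g_2+e^2g_0-4g_0g_2=0.
\end{equation}
We write
\[
 S:=X^2-eX-a,\qquad R:=S^2-4(cX+b).
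\]

\begin{lem}
\label{lem:param}
For each parameter system, the elements
\begin{equation}
\label{eq:vertices}
 x_1=\lambda+\frac mt,\qquad x_3=\lambda+\frac m{\bar t},\qquad
 x_4=\lambda'+\frac{m'}t,\qquad x_2=\lambda'+\frac{m'}{\bar t}
\end{equation}
form a Frobenius pentagon, with
\begin{equation}
\label{eq:L}
 tL=tS-cX-b-t^2,\qquad \frac{\gamma\gamma'}{\gamma-\gamma'}=t-\bar t.
\end{equation}
Every Frobenius pentagon arises in this way.
\end{lem}

\begin{proof}
We have $x_1+x_4=e+c/t$, and \eqref{eq:tangent} at $T=t$ gives
$x_1x_4=-t-a-b/t$. This is the formula for $tL$. The same relations hold for
$x_2,x_3$ and $\bar t$. So Frobenius acts on the $x_j$ through a permutation of
the indices that exchanges $\{1,4\}$ and $\{2,3\}$. By \eqref{eq:vertices},
\begin{equation}
\label{eq:mm}
 \gamma'=mm'\,(t-\bar t)^2/(t\bar t)^2 .
\end{equation}
Thus $\gamma'=-(t-\bar t)^2/\bar t\notin k$. The permutation must therefore be
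$j\mapsto2j$ or $j\mapsto3j$, and $\gamma=-(t-\bar t)^2/t$. This gives the
second formula in \eqref{eq:L}. By \eqref{eq:gamma},
$x_1\ne x_4=x_1^{q^2}$, so the four conjugates $x_j$ are distinct.

Conversely, for a Frobenius pentagon we have $\gamma\in K\setminus k$ and
$\gamma'=\bar\gamma$. Put $t=-\gamma\bar\gamma^2/(\gamma-\bar\gamma)^2$. Then
$t-\bar t=\gamma\bar\gamma/(\gamma-\bar\gamma)\ne0$ and
$\gamma'=-(t-\bar t)^2/\bar t$. As $1,1/t$ is a basis of $K$ over $k$, there
are $a,b,c,e\in k$ with $x_1+x_4=e+c/t$ and $x_1x_4=-t-a-b/t$. Define
$\lambda,\lambda',m,m'$ by the linear equations \eqref{eq:vertices}. The
relation for $x_1+x_4$ and its conjugate give $\lambda+\lambda'=e$ and
$m+m'=c$. The relation for $x_1x_4$ and its conjugate show that the left side
of \eqref{eq:tangent} vanishes at $t$ and $\bar t$. By \eqref{eq:mm}, its
constant term is $mm'=-t^2\bar t$, so its third root is $t$.
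\end{proof}

\begin{prop}
\label{prop:pentagon}
Let $\bx$ be a Frobenius pentagon, written as in Lemma~\ref{lem:param}. There
is exactly one symmetric $\Psi$, of degree at most one in each variable, such
that $\Phi=\Lambda-\Psi$ vanishes at $(x_1,x_2)$, $(x_2,x_3)$, and $(x_3,x_4)$.
The pair $(L,\Psi)$ is admissible, and $f_{\bx}:=f_{L,\Psi}$ is given by
\begin{equation}
\label{eq:closed}
 f_{\bx}=X+\Tr_{\mathbb F_{q^4}(X)/k(X)}
 \left(\frac{(x_1-x_2)(x_1-x_3)(x_4-x_3)}{(x_2-x_3)(X-x_1)}\right).
\end{equation}
Moreover:
\begin{enumerate}
\item[(1)] the residue of $M/L$ at $x_j$ is $S(x_j)-2t$, for $j=1,4$;
\item[(2)] the discriminant of $\Phi$ with respect to $Y$ is $(x_1-x_4)^2R(X)$;
\item[(3)] $f_{\bx}$ has a rational branch point if and only if $R$ has a root
in $k$.
\end{enumerate}
\end{prop}

\begin{proof}
To give a symmetric $\Psi$ over $\ka$ is to give $\Psi(X,x_1)$ and
$\Psi(X,x_4)$ with a common value $\kappa=\Psi(x_4,x_1)=\Psi(x_1,x_4)$. The
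conditions at $(x_1,x_2)$ and $(x_3,x_4)$ say that
\begin{equation}
\label{eq:Psi}
 \Psi(X,x_1)=\kappa\,\frac{X-x_2}{x_4-x_2},\qquad
 \Psi(X,x_4)=\kappa\,\frac{X-x_3}{x_1-x_3}.
\end{equation}
Linear interpolation gives $\Psi(x_2,x_3)=\kappa(x_2-x_3)/(x_1-x_4)$. By
\eqref{eq:gamma} and \eqref{eq:L}, the remaining condition is
\begin{equation}
\label{eq:kappa}
 \kappa=\gamma\gamma'\,\frac{x_1-x_4}{x_2-x_3}=(x_1-x_4)^2(t-\bar t).
\end{equation}
So $\Psi$ exists and is unique. The $q^2$-power map sends $x_j$ to $x_{-j}$ and
preserves the conditions, so $\Psi\in K[X,Y]$.

By conjugation, $\bar\Phi$ vanishes at $(x_2,x_4)$, $(x_4,x_1)$, and
$(x_1,x_3)$. Consider $E=\bar\kappa\Lambda+\kappa\bar\Lambda-\Psi\bar\Psi$. At
$(x_i,x_j)$ with $i\in\{1,4\}$ and $j\in\{2,3\}$, all three terms of $E$
vanish. Also $E(x_1,x_4)=\kappa\bar\Phi(x_1,x_4)=0$, and by conjugation
$E(x_2,x_3)=0$. Each $E(x_i,Y)$ thus has three roots and degree at most two, so
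it is zero. As $\deg_XE\leqslant2$, we get $E=0$, which is \eqref{eq:key}.

Next, $M(x_j)$ is the coefficient of $X$ in $\Psi(X,x_j)$. It is nonzero for
$j=1,4$ by \eqref{eq:Psi} and \eqref{eq:kappa}, so the pair is admissible. The
residue of $f_{\bx}$ at $x_1$ is $M(x_1)/(x_1-x_4)$, and the first expression
in \eqref{eq:kappa} gives \eqref{eq:closed}. Using instead the second
expression, together with \eqref{eq:vertices} and $mm'=-t^2\bar t$, we can
rewrite \eqref{eq:Psi} as
\[
 \Psi(X,x_j)=(x_1-x_4)^2N_j,\qquad
 N_1:=\frac mt(X-x_2),\quad N_4:=\frac{m'}t(X-x_3).
\]

(1) The residue at $x_1$ is
\[
 \frac mt(x_1-x_4)=(x_1-\lambda)(x_1-\lambda')-\frac{mm'}{t^2}
 =x_1^2-ex_1+g_2+\bar t=S(x_1)-2t.
\]
Exchanging $(\lambda,m)$ with $(\lambda',m')$ gives the case $j=4$.

(2) The substitution $Y=x_4+(x_1-x_4)Z$ turns $\Phi/(x_1-x_4)^2$ into
$LZ^2-(L+N_1-N_4)Z-N_4$, whose discriminant is $(L+N_1+N_4)^2-4N_1N_4$. Here
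$N_1N_4=-\bar t\bar L$. Since $mx_2+m'x_3=g_1+2g_0/\bar t=2t\bar t-t^2-b$,
formula \eqref{eq:L} gives $L+N_1+N_4=S-2\bar t$. Finally,
$(S-2\bar t)^2+4\bar t\bar L=R$ by the conjugate of \eqref{eq:L}.

(3) If $x\in k$ and $R(x)=0$, then $\Phi(x,Y)$ has a double root, so
$f_{\bx}(x)$ is a branch point. Conversely, a fibre over a rational branch
point is of type (2) or (3) in Lemma~\ref{lem:fibre}. Its point $x$ of index
$0$ is its only point of odd multiplicity, so $x$ is rational. Also
$x\ne\infty$, because all poles are simple. As $\Phi(x,Y)$ has a double root,
$R(x)=0$.
\end{proof}

\begin{cor}
\label{cor:pentagon}
Let $f$ be exceptional of degree $5$ with no totally ramified point. If $f$ has
five distinct poles, one of them $\infty$, then its finite poles can be ordered
to form a Frobenius pentagon $\bx$ with $f$ equivalent to $f_{\bx}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:pairs}, we may take $f=f_{L,\Psi}$ with
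$\Bz_f=\Phi\bar\Phi$. List the poles as in Lemma~\ref{lem:fibre}, with
$x_0=\infty$, so that $L$ has roots $x_1,x_4$. Frobenius fixes $x_0$ and
exchanges $\Phi$ and $\bar\Phi$. It therefore carries the cycle $(x_j)$ to the
cycle $(x_{2j})$ or to its reverse. So $\bx$ is a Frobenius pentagon, and
$\Psi$ is the polynomial of Proposition~\ref{prop:pentagon}.
\end{proof}

By \eqref{eq:closed}, applying an affine map over $k$ to $\bx$ conjugates
$f_{\bx}$ by that map. By \eqref{eq:tangent} and \eqref{eq:vertices}, a
parameter system for the new pentagon is
\begin{equation}
\label{eq:affine}
\begin{aligned}
 &(w^2a,\,w^4b,\,w^3c,\,we;\,w^2t)&&\text{for }x_j\mapsto wx_j,\\
 &(a-en-n^2,\,b-cn,\,c,\,e+2n;\,t)&&\text{for }x_j\mapsto x_j+n.
\end{aligned}
\end{equation}

\section{Dihedral maps without a rational branch point}

Let $\mathcal E$ be the set of exceptional maps of degree $5$ that have neither
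a totally ramified point nor a rational branch point. For $f\in\mathcal E$, the
rational value $f(\infty)$ is not a branch point. Moving it to $\infty$ and
applying Corollary~\ref{cor:pentagon}, we see that $f$ is equivalent to some
$f_{\bx}$. Every $f_{\bx}$ is exceptional by Theorem~\ref{thm:pairs}. It
remains to decide which $f_{\bx}$ lie in $\mathcal E$ and to write them out.

\begin{prop}
\label{prop:odd}
For odd $p$, the maps in $\mathcal E$ are, up to equivalence, exactly the
members of \textup{(I)}.
\end{prop}

\begin{proof}
By \eqref{eq:affine} we may take $e=0$. Describe $t\in K\setminus k$ by its
minimal polynomial $X^2+rX+s$, which is subject only to (I2). Then
$g_2=r-a-t$, $g_1=s-b-rt$, and $g_0=-st$. The left side of \eqref{eq:closure}
is $(s-b-rt)^2+(c^2+4st)(r-a-t)$. Using $t^2=-rt-s$, it becomes
\[
 (-4as+2br-c^2-r^3+6rs)\,t+(-ac^2+b^2-2bs+c^2r-r^2s+5s^2).
\]
So \eqref{eq:closure} is equivalent to (I3).

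By \eqref{eq:L}, we have $At+B=tL$, with derivative $2tX-c$, and
\[
 Ct+D=cX^2+2(b-t^2)X+c(a+2t)=(2tX-c)(S-2t)-2XtL.
\]
Thus $(Ct+D)/(At+B)$ is finite at $\infty$ and has residue $S(x_j)-2t$ at each
root $x_j$ of $L$. By Proposition~\ref{prop:pentagon}(1), it differs from $M/L$
by a constant. Its sum with its conjugate is the fraction in (I). Hence
$\mathcal I_{a,b,c,r,s}-f_{\bx}\in k$.

The quartic in (I4) is $R$, so (I4) says that $f_{\bx}$ has no rational branch
point. Assume this. If $f_{\bx}$ has a totally ramified point, then it is
equivalent to a member of (B) by Proposition~\ref{prop:total}, so $\Phi$ is
reducible over $\ka$. The converse holds by Lemma~\ref{lem:factor}. By
Proposition~\ref{prop:pentagon}(2) and Gauss's lemma, $\Phi$ is reducible
exactly when $R$ is a square in $\ka[X]$. A monic quartic over $k$ with no root
in $k$ is such a square exactly when it has a multiple root. Finally,
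$X^4+r_2X^2+r_1X+r_0$ has discriminant
\[
 16r_0(r_2^2-4r_0)^2-4r_2^3r_1^2+144r_2r_1^2r_0-27r_1^4,
\]
and for $R$ this is $256$ times the expression in (I1). So
$f_{\bx}\in\mathcal E$ if and only if (I4) and (I1) hold.
\end{proof}

\begin{prop}
\label{prop:even}
For $p=2$, the maps in $\mathcal E$ are, up to equivalence, exactly the members
of \textup{(H)}.
\end{prop}

\begin{proof}
Now $R=S^2$, so $f=f_{\bx}$ has no rational branch point exactly when $S$ has
no root in $k$. Assume this; in particular $e\ne0$. Put
$\sigma=x_1+x_4=e+c/t\ne0$. Then $c\ne0$ if and only if
$\sigma+\bar\sigma=\sum_{j=1}^4x_j$ is nonzero.

We first show that $c\ne0$ is the right condition to impose. In characteristic
$2$, the discriminant of a quadratic is the square of its middle coefficient.
So the coefficient of $Y$ in $\Phi$ is $\sigma S(X)$, by
Proposition~\ref{prop:pentagon}(2). Since $\Phi$ is symmetric, it follows that
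$\Phi(X,X)=X^4+e\sigma X^2+\Phi(0,0)$. Consequently
\[
 J:=\sigma\bar\Phi(X,X)+\bar\sigma\Phi(X,X)=(\sigma+\bar\sigma)X^4+J(0)\in k[X],
\]
and $(\partial_Y\Bz_f)(X,X)=SJ$. If $c\ne0$, then $J$ has only one root, and it
is rational. A totally ramified point would be a root of $J$, and its image
would be a rational branch point. So $f\in\mathcal E$.

Suppose instead that $c=0$ and $f\in\mathcal E$. Then $J$ is constant. It is
nonzero, for otherwise $\Phi(X,X)=\bar\Phi(X,X)$, and a root of this polynomial
would be totally ramified. Hence the coefficient $S(0)J$ of $Y$ in $\Bz_f(0,Y)$
is nonzero. The roots $y_1,\dots,y_4$ of $\Bz_f(0,Y)$ are distinct, finite, and
nonzero, because $f(0)$ is neither $\infty$ nor a branch point. Thus
$\sum1/y_j\ne0$. The equivalent map $1/(f(1/X)-f(0))$ has poles $\infty$ and
$1/y_j$, so Corollary~\ref{cor:pentagon} represents $f$ by a pentagon with
$c\ne0$.

Up to equivalence, then, $\mathcal E$ consists of the $f_{\bx}$ for which
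$c\ne0$ and $S$ has no root in $k$. By \eqref{eq:affine} we may scale to get
$e=1$, and then translate to get $b=c^2+c$. Put $u=c$, $\eta=a$, and
$\tau=t+u$, and let $X^2+rX+s$ be the minimal polynomial of $\tau$. Then
$g_2=\eta+\bar t$, $g_1=\tau^2+u$, and $g_0=(\tau^2+u^2)\bar t$. The left side
of \eqref{eq:closure} is
\[
 \tau^4+\tau^2\bar\tau+u^2\eta=(r^3+s)\tau+(r^2s+s^2+u^2\eta).
\]
It vanishes exactly when $s=r^3$ and $\eta=r^5(r+1)/u^2$. The polynomials
$X^2+rX+r^3$ and $S=X^2+X+\eta$ are irreducible exactly when $r$ and $\eta$
have absolute trace $1$, and this forces $r\ne1$. These are the conditions in
(H).

Finally, \eqref{eq:L} gives $tL=U+\tau V$, whose derivative is $\tau$. By
Proposition~\ref{prop:pentagon}(1), $\tau S/(U+\tau V)$ differs from $M/L$ by a
constant. Its sum with its conjugate is $rSU/(U^2+rUV+r^3V^2)$. Hence
$\mathcal H_{r,u}-f_{\bx}\in k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
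Divide the exceptional maps of degree $5$ into three sets: those with a totally
ramified point, those with none but with a rational branch point, and
$\mathcal E$. Each set is stable under equivalence. By
Propositions~\ref{prop:total}, \ref{prop:rational}, \ref{prop:odd},
and~\ref{prop:even}, the three sets are represented exactly by (A)--(E), by (F)
and (G), and by (H) and (I). Families (A)--(E) are disjoint by
Proposition~\ref{prop:total}, and the parity of $p$ separates the two families
in each of the other sets.

It remains to justify the headings of (F)--(I). For these maps
Lemma~\ref{lem:factor} gives $G_f\cong D_5$, and by Lemma~\ref{lem:fibre} every
ramified fibre has multiplicities $1,2,2$. These are the orbit lengths of the
corresponding inertia group, which is therefore generated by a reflection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Co}
S.~D. Cohen, \emph{The distribution of polynomials over finite fields}, Acta
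Arith. \textbf{17} (1970), 255--271.

\bibitem{Da}
G.~Darboux, \emph{Principes de g\'eom\'etrie analytique}, Gauthier-Villars,
Paris, 1917.

\bibitem{DZ}
Z.~Ding and M.~E. Zieve, \emph{Low-degree permutation rational functions over
finite fields}, Acta Arith. \textbf{202} (2022), 253--280; arXiv:2010.15657.

\bibitem{Dr}
V.~Dragovi\'c, \emph{Marden theorem and Poncelet--Darboux curves},
arXiv:0812.4829 (2008).

\bibitem{Fan1}
X.~Fan, \emph{Exceptional covers of the projective line with genus-one Galois
closure: arithmetic forms over finite fields}, arXiv:2608.27255 (2026).

\bibitem{Fan0}
X.~Fan, \emph{Rational functions over finite fields with Galois closure of
genus zero}, arXiv:2609.08857 (2026).

\bibitem{FM}
A.~Ferraguti and G.~Micheli, \emph{Full classification of permutation rational
functions and complete rational functions of degree three over finite fields},
Des. Codes Cryptogr. \textbf{88} (2020), 867--886.

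\bibitem{Fr}
M.~D. Fried, \emph{Global construction of general exceptional covers}, in:
Finite fields: theory, applications, and algorithms, Contemp. Math.
\textbf{168}, Amer. Math. Soc., 1994, 69--100.

\bibitem{FGS}
M.~D. Fried, R.~Guralnick, and J.~Saxl, \emph{Schur covers and Carlitz's
conjecture}, Israel J. Math. \textbf{82} (1993), 157--225.

\bibitem{GMS}
R.~M. Guralnick, P.~M\"uller, and J.~Saxl, \emph{The rational function analogue
of a question of Schur and exceptionality of permutation representations}, Mem.
Amer. Math. Soc. \textbf{162} (2003), no.~773.

\bibitem{Hou}
X.-D. Hou, \emph{Rational functions of degree four that permute the projective
line over a finite field}, Comm. Algebra \textbf{49} (2021); arXiv:2005.07213.

\bibitem{Mu}
P.~M\"uller, \emph{A Weil-bound free proof of Schur's conjecture}, Finite
Fields Appl. \textbf{3} (1997), 25--32.

\bibitem{PS}
R.~Piene and B.~Shapiro, \emph{Composition loci, invariant Bezoutians, and
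finite-orbit correspondences}, arXiv:2611.16763 (2026).

\bibitem{Sze}
C.~Sze, \emph{Rational functions of degree five that permute the projective
line over a finite field}, Ph.D. dissertation, University of South Florida,
2023.

\bibitem{TF}
Z.~Tang and X.~Fan, \emph{Shifted dihedral isogeny quotients and the
classification of exceptional rational functions of degree five},
arXiv:2607.05075 (2026).

\bibitem{Ve}
J.~V\'elu, \emph{Isog\'enies entre courbes elliptiques}, C. R. Acad. Sci. Paris
S\'er. A \textbf{273} (1971), 238--241.

\bibitem{Wh}
H.~S. White, \emph{Formal synthesis of two periodic correspondences, of period
five and seven, respectively}, Bull. Amer. Math. Soc. \textbf{44} (1938),
no.~8.

\end{thebibliography}

\end{document}
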